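# Short proofs of the central limit theorems for patterns in multiset permutations and set partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Féray used weighted dependency graphs to prove that pattern counts in random multiset permutations and in random set partitions are asymptotically normal. We give short proofs of both theorems. We replace positions by random points of $[0,1]$, approximate the count by a linear statistic, and control the error by a second moment. For multiset permutations the proof also gives the exact order of the variance and a necessary and sufficient condition for asymptotic normality, answering a question of Féray.

## 1. Results

A sequence of random variables $X$ is *asymptotically normal* if $(X-\mathbb EX)/\sqrt{\operatorname{Var}X}$ converges in distribution to $\mathcal N(0,1)$. The symbols $\tilde O$ and $\tilde\Theta$ mean $O$ and $\Theta$ up to fixed powers of $\log n$. Constants may depend on the pattern.

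### Multiset permutations

Let $M$ be a multiset of $n$ positive integers, called letters, and let $\tau$ be a permutation of $[\ell]$. An *occurrence* of $\tau$ in a word is a subsequence of $\ell$ distinct letters in the same relative order as $\tau$. Let $e_r$ be the $r$-th elementary symmetric polynomial in the multiplicities of $M$, and put
$$\rho=n-(\text{sum of the $\ell-1$ largest multiplicities}).$$
We assume that $M$ has at least $\ell$ distinct letters, since otherwise there are no occurrences.

**Theorem 1.** *Fix $\tau$ of size $\ell\ge2$. Let $X$ be the number of occurrences of $\tau$ in a uniform random permutation of $M$. Then $\mathbb EX=e_\ell/\ell!$ and*
$$c\,e_\ell e_{\ell-1}\le \operatorname{Var}X\le \ell\, e_\ell e_{\ell-1},$$
*where $c>0$ depends only on $\tau$. Along a sequence of multisets, $X$ is asymptotically normal if and only if $\rho\to\infty$.*

### Set partitions

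The *arcs* of a set partition are the pairs $(i,j)$, $i<j$, of consecutive elements of a block. An *arc pattern* $\mathcal A$ of length $\ell$ is the set of arcs of a partition of $[\ell]$. An *occurrence* of $\mathcal A$ in a partition $\pi$ is a tuple $x_1<\dots<x_\ell$ such that $(x_i,x_j)$ is an arc of $\pi$ for every $(i,j)\in\mathcal A$.

**Theorem 2.** *Fix an arc pattern $\mathcal A$ of length $\ell$ with $a\ge1$ arcs. The number $X_n$ of its occurrences in a uniform random partition of $[n]$ is asymptotically normal, and*
$$\mathbb EX_n=\tilde\Theta(n^{\ell-a}),\qquad \operatorname{Var}X_n=\tilde\Theta(n^{2\ell-2a-1}).$$

In the excluded cases $\ell=1$ and $a=0$, the counts are deterministic.

### Previous work

Canfield, Janson and Zeilberger [2] treated inversions in multiset permutations. Chern, Diaconis, Kane and Rhoades [3] treated crossings in set partitions. For general patterns, the best results and the only proofs I know are those of Féray [5].

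Féray proved Theorem 2. He proved the asymptotic normality in Theorem 1 for *$\ell$-regular* sequences, in which $n\to\infty$ and the $\ell$ largest multiplicities sum to at most $\kappa n$ for a fixed $\kappa<1$. For these he showed $\operatorname{Var}X\ge c_\varepsilon n^{2\ell-1-\varepsilon}$ for every $\varepsilon>0$. He also proved $\operatorname{Var}X=O(e_\ell e_{\ell-1})$ for all multisets and asked whether the matching lower bound holds [5, Question 3.7]. He noted that it would give normality under the necessary condition $\rho\to\infty$.

His proofs estimate joint cumulants of all orders through weighted dependency graphs. They also require a recursive variance inequality for multisets. For partitions they require cumulant expansions in the random number of urns of Stam's model [12].

### What is new

The proofs below need none of this machinery and use no result of [5]. They also need no asymptotics of Bell numbers and no limit theorem for the number of blocks.

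Theorem 1 answers Féray's question and contains his theorem. Indeed, an $\ell$-regular sequence has $\rho\ge(1-\kappa)n$. Inequality (1) below then gives $e_r=\Theta(n^r)$ for $r\le\ell$, so $\mathbb EX=\Theta(n^\ell)$ and $\operatorname{Var}X=\Theta(n^{2\ell-1})$.

The tools are classical. The projection method is Hoeffding's [7]. Janson, Nakamura and Zeilberger [10] applied it to patterns in ordinary permutations, and Dubach [4] used random points to treat patterns in conjugacy classes. Our Poisson model is Fristedt's conditioning device [6] (see also [1]) with a position attached to each element. It is also a continuous-time version of Stam's model. The Fourier argument of §3.4 is the standard one for conditioned sums, as in Holst [8] and Janson [9], and we give it in full.

Sections 2 and 3 are independent.

## 2. Proof of Theorem 1

List the letters of $M$ as $w_1\le\dots\le w_n$, and let $U_1,\dots,U_n$ be independent and uniform on $[0,1]$. Place $w_i$ at the point $U_i$. Reading from left to right gives a uniform permutation of $M$.

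Call a subset of $[n]$ *rainbow* if its letters are distinct. There are $e_r$ rainbow $r$-sets. Below, $I=\{i_1<\dots<i_\ell\}$ ranges over the rainbow $\ell$-sets. Then
$$X=\sum_I\xi_I,\qquad \xi_I=\mathbf 1\big[U_{i_{\tau(1)}}<\dots<U_{i_{\tau(\ell)}}\big].$$
Hence $\mathbb EX=e_\ell/\ell!$. Disjoint sets give independent indicators, and each $I$ meets at most $\ell e_{\ell-1}$ rainbow $\ell$-sets. This proves the upper bound on the variance.

### 2.1. Counting

For $1\le r\le\ell$, a rainbow $(r-1)$-set extends to a rainbow $r$-set in at least $\rho$ ways. Also, each $I$ contains one of the $\rho$ indices whose letter is not among the $\ell-1$ most frequent. Thus
$$\rho\, e_{r-1}\le r\,e_r\quad(1\le r\le \ell),\qquad e_\ell\le\rho\, e_{\ell-1}.\tag{1}$$

Let $d_i$ be the number of sets $I$ containing $i$. It equals the number of rainbow $(\ell-1)$-sets that avoid the letter $w_i$. Every rainbow $(\ell-1)$-set avoids at least one letter of any given $I$. Therefore
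$$d_i\le e_{\ell-1},\qquad \sum_i d_i^2=\sum_I\sum_{i\in I}d_i\ge e_\ell e_{\ell-1}.\tag{2}$$

### 2.2. Linearization

For $r\in[\ell]$ and $p=\tau^{-1}(r)$, put
$$\varphi_r(u)=\mathbb E[\xi_I\mid U_{i_r}=u]=\frac{u^{p-1}(1-u)^{\ell-p}}{(p-1)!\,(\ell-p)!}.$$
Define $\eta_I$ by
$$\xi_I-\tfrac1{\ell!}=\sum_{r=1}^\ell\big(\varphi_r(U_{i_r})-\tfrac1{\ell!}\big)+\eta_I.$$
Then $\mathbb E[\eta_I\mid U_i]=0$ for every $i$. So the decomposition is orthogonal, and $\mathbb E\eta_I^2\le1$. If $|I\cap J|\le1$, then $\mathbb E\eta_I\eta_J=0$, by conditioning on the common variable if there is one.

Let $d_{i,r}$ be the number of sets $I$ with $i_r=i$, so that $d_i=\sum_rd_{i,r}$. Summing over $I$ gives $X-\mathbb EX=S+R$, where
$$S=\sum_{i=1}^n Z_i,\qquad Z_i=\sum_r d_{i,r}\big(\varphi_r(U_i)-\tfrac1{\ell!}\big),\qquad R=\sum_I\eta_I.$$
The $Z_i$ are independent and centred, $R$ is orthogonal to $S$, and
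$$|Z_i|\le e_{\ell-1},\qquad \mathbb ER^2\le\binom\ell2 e_\ell e_{\ell-2}.\tag{3}$$

### 2.3. The lower bound on the variance

Let $Q(x)=\operatorname{Var}\big(\sum_r x_r\varphi_r(U_1)\big)$ for $x\in\mathbb R^\ell$. The $\varphi_r$ vanish to different orders at $0$, so they are linearly independent. Their sum is the constant $1/(\ell-1)!$. Hence $Q(x)=0$ only when $x_1=\dots=x_\ell$. We claim that
$$\operatorname{Var}S=\sum_iQ(d_{i,1},\dots,d_{i,\ell})\ge c\sum_i d_i^2.\tag{4}$$

*Case $\ell\ge3$.* Fix $i$. Let $e_j^-$ and $e_j^+$ be the elementary symmetric polynomials in the multiplicities of the letters smaller and larger than $w_i$, respectively. Then $d_{i,r}=e^-_{r-1}e^+_{\ell-r}$.

Expanding the square gives $(e_1^-)^2\ge2e_2^-$. Elementary symmetric polynomials in nonnegative numbers are log-concave (Newton's inequalities), so $(e^+_{\ell-2})^2\ge e^+_{\ell-1}e^+_{\ell-3}$. Multiplying,
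$$d_{i,2}^2\ge2\,d_{i,1}d_{i,3}.$$
The compact set $\{x\ge0:\ \sum_r x_r=1,\ x_2^2\ge2x_1x_3\}$ contains no constant vector, so $Q$ has a positive minimum $c$ on it. By homogeneity, (4) holds term by term.

*Case $\ell=2$.* Here $Q(x)=(x_1-x_2)^2/12$. With $\varepsilon_{ij}=\operatorname{sgn}(w_j-w_i)$,
$$\sum_i(d_{i,1}-d_{i,2})^2=\sum_{i,j,k}\varepsilon_{ij}\varepsilon_{ik},\qquad \sum_id_i^2=\sum_{i,j,k}|\varepsilon_{ij}\varepsilon_{ik}|.$$
In each sum, add the terms for the three cyclic shifts of $(i,j,k)$. The two totals are $(0,0)$, $(1,1)$ or $(1,3)$, according as the triple carries one, two or three distinct letters. So the first sum is at least a third of the second, and (4) holds with $c=1/36$.

By (2) and (4), $\operatorname{Var}X\ge\operatorname{Var}S\ge c\,e_\ell e_{\ell-1}$.

### 2.4. Conclusion

This bound, with (1) and (3), gives
$$\frac{\max_i\|Z_i\|_\infty^2}{\operatorname{Var}S}=O\Big(\frac{e_{\ell-1}}{e_\ell}\Big)=O(1/\rho),\qquad 
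\frac{\mathbb ER^2}{\operatorname{Var}S}=O\Big(\frac{e_{\ell-2}}{e_{\ell-1}}\Big)=O(1/\rho).$$
If $\rho\to\infty$, the first estimate and Lindeberg's theorem show that $S$ is asymptotically normal. The second estimate transfers this to $X$.

Conversely, $0\le X\le e_\ell$, so (1) gives $(X-\mathbb EX)^2/\operatorname{Var}X\le\rho/c$. If $\rho$ is bounded along a subsequence, the standardized variables are uniformly bounded there and cannot converge to $\mathcal N(0,1)$. ∎

## 3. Proof of Theorem 2

Throughout, $n$ is large. Define $\lambda>0$ by $\lambda e^\lambda=n$, and put $m=e^\lambda=n/\lambda$. Then $\lambda\sim\log n$.

### 3.1. A Poisson model

Let $\Omega$ be the space of finite subsets of $[0,1]$, including the empty set. Let $\mathbf P_\lambda$ be the law on $\Omega$ of a Poisson process of rate $\lambda$. Take $K\sim\mathrm{Poisson}(m)$ and, given $K$, independent *blocks* $B^{(1)},\dots,B^{(K)}$ with law $\mathbf P_\lambda$. Almost surely they are disjoint. Let $N$ be their total size. Numbering the points from left to right turns the nonempty blocks into a partition of $[N]$.

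*Given $N=n$, this partition is uniform.* Indeed, given $K=q$, the points form a Poisson process of rate $q\lambda$, with independent uniform block labels in $[q]$. Since $me^{-\lambda}=1$, a given partition of $[n]$ with $r$ blocks has probability
$$\sum_{q\ge r}\frac{e^{-m}m^q}{q!}\cdot\frac{e^{-q\lambda}(q\lambda)^n}{n!}\cdot\frac{q!}{(q-r)!\,q^n}=e^{1-m}\frac{\lambda^n}{n!},$$
which does not depend on the partition.

We postpone the conditioning on $N=n$ until §3.4. The measure $\Pi=\sum_j\delta_{B^{(j)}}$ is a Poisson process on $\Omega$ with intensity $\nu=m\mathbf P_\lambda$. Write $\hat\Pi=\Pi-\nu$. Conditioning on $K$ gives
$$\mathbb E\exp\Big(\int f\,d\hat\Pi\Big)=\exp\int(e^f-1-f)\,d\nu\tag{5}$$
for complex $f$ such that $f$ and $e^f$ are $\nu$-integrable.

Since $\nu(|B|=b)=\lambda^b/b!$, we have
$$\int|B|\,d\nu=n,\qquad s^2:=\int|B|^2d\nu=n(\lambda+1),\qquad N-n=\int|B|\,d\hat\Pi.$$
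For $0\le\delta\le1/\lambda$ we have $\lambda e^\delta\le\lambda+2$. So, for each fixed integer $j\ge0$,
$$\int|B|^je^{\delta|B|}\,d\nu=\sum_b b^j\frac{(\lambda e^\delta)^b}{b!}=O(\lambda^je^\lambda)=\tilde O(n).\tag{6}$$

### 3.2. Linearization

The partition of $[\ell]$ with arc set $\mathcal A$ has $k=\ell-a$ parts $C_1,\dots,C_k$. For $B_1,\dots,B_k\in\Omega$, let $h(B_1,\dots,B_k)$ count the tuples $x_1<\dots<x_\ell$ such that, for each $r$, the $x_i$ with $i\in C_r$ are consecutive points of $B_r$. Such a tuple is determined by the first point of each part, so
$$0\le h(B_1,\dots,B_k)\le|B_1|\cdots|B_k|.$$
The number of occurrences of $\mathcal A$ in our random partition is
$$X=\sum_{j_1,\dots,j_k\in[K]}h\big(B^{(j_1)},\dots,B^{(j_k)}\big)=\int h\,d\Pi^{\otimes k}.$$
Repeated indices are included, because several parts of the pattern may lie in the same block.

For $J\subseteq[k]$, let $h_J$ be obtained from $h$ by integrating the arguments outside $J$ against $\nu$. Then
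$$0\le h_J\le n^{k-|J|}\prod_{r\in J}|B_r|.\tag{7}$$
Substituting $\Pi=\nu+\hat\Pi$ and expanding gives
$$X=\mu+\int g_0\,d\hat\Pi+R,\tag{8}$$
where
$$\mu=\int h\,d\nu^{\otimes k},\qquad g_0=\sum_{r=1}^kh_{\{r\}},\qquad R=\sum_{|J|\ge2}\int h_J\,d\hat\Pi^{\otimes|J|}.$$

**Lemma 3.** $\mathbb ER^2=\tilde O(n^{2k-2})$.

*Proof.* We use the formula for centred Poisson moments:
$$\mathbb E\int F\,d\hat\Pi^{\otimes q}=\sum_{\mathcal P}\int F_{\mathcal P}\,d\nu^{\otimes|\mathcal P|}.\tag{9}$$
Here $\mathcal P$ ranges over the partitions of $[q]$ without singletons, and $F_{\mathcal P}$ is $F$ with the arguments in each part set equal.

When $F$ is the indicator of $A_1\times\dots\times A_q$, (9) follows by taking $f=\sum_i t_i\mathbf 1_{A_i}$ in (5) and extracting the coefficient of $t_1\cdots t_q$. Each side of (9) integrates $F$ against a finite signed measure. These two measures agree on product sets, so they are equal. In particular (9) holds whenever $|F|\le C\prod_i|B_i|$, since $\mathbb E(N+n)^q<\infty$ ensures integrability.

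Take $F=h_J\otimes h_J$ and $q=2|J|$. Each $\mathcal P$ has at most $|J|$ parts, so (6) and (7) give
$$\mathbb E\Big(\int h_J\,d\hat\Pi^{\otimes|J|}\Big)^2=n^{2k-2|J|}\,\tilde O(n^{|J|})=\tilde O(n^{2k-|J|}).$$
The lemma follows by the triangle inequality in $L^2$. ∎

On the event $N=n$, subtracting a multiple of $|B|$ from $g_0$ does not change $\int g_0\,d\hat\Pi$. We therefore define
$$\beta=\frac1{s^2}\int g_0(B)|B|\,d\nu,\qquad g(B)=g_0(B)-\beta|B|,\qquad \sigma^2=\int g^2d\nu,\qquad S=\int g\,d\hat\Pi.$$
By (7), both $g_0(B)$ and $\beta|B|$ lie in $[0,kn^{k-1}|B|]$. Hence
$$|g(B)|\le kn^{k-1}|B|,\qquad \int g(B)|B|\,d\nu=0,\qquad X=\mu+S+R\ \text{ on }\{N=n\}.\tag{10}$$

### 3.3. The orders of $\mu$ and $\sigma$

**Lemma 4.** $\mu=\tilde\Theta(n^k)$ *and* $\sigma^2=\tilde\Theta(n^{2k-1})$.

*Proof.* For any $\lambda>0$, let $G(\lambda)=\int h\,d\mathbf P_\lambda^{\otimes k}$, so that $\mu=m^kG(\lambda)$. In a Poisson process of rate $\lambda$, the $j$-tuples $u_1<\dots<u_j$ of consecutive points have intensity $\lambda^je^{-\lambda(u_j-u_1)}$, by the Mecke formula [11, Theorem 4.4]. Thus
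$$G(\lambda)=\lambda^\ell\int_{0<x_1<\dots<x_\ell<1}\exp\Big(-\lambda\sum_{(i,j)\in\mathcal A}(x_j-x_i)\Big)dx.$$

For $0\le r\le\ell$, let $\alpha_r$ be the number of arcs $(i,j)\in\mathcal A$ with $i\le r<j$. Put $y_i=\lambda x_i$, $y_0=0$ and $y_{\ell+1}=\lambda$. Then
$$G(\lambda)=\int_{0<y_1<\dots<y_\ell<\lambda}\ \prod_{r=0}^\ell e^{-\alpha_r(y_{r+1}-y_r)}\,dy.$$
So $G$ is a convolution of exponentials, with Laplace transform
$$\prod_{r=0}^{\ell}\frac1{z+\alpha_r}=z^{-d-1}\prod_{r:\,\alpha_r>0}\frac1{z+\alpha_r}.$$
Here $d\ge0$ because $\alpha_0=0$. The last product is nonempty because $a\ge1$. The Taylor coefficients at $0$ of each of its factors alternate strictly in sign, so its own coefficients $\gamma_j$ satisfy $(-1)^j\gamma_j>0$.

By partial fractions, $G$ equals the polynomial
$$p(\lambda)=\sum_{j=0}^d\gamma_{d-j}\frac{\lambda^j}{j!}$$
plus a finite linear combination of functions $\lambda^je^{-b\lambda}$ with $b\ge1$. Both $p$ and $kp-\lambda p'$ have nonzero constant term, so both are nonzero polynomials. Consequently, as $n\to\infty$,
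$$G(\lambda)=\tilde\Theta(1),\qquad |kG(\lambda)-\lambda G'(\lambda)|=\tilde\Theta(1).\tag{11}$$
This proves the claim about $\mu$. Also, (10) gives $\sigma^2\le k^2n^{2k-2}s^2=\tilde O(n^{2k-1})$.

For the lower bound on $\sigma$, test $g$ against $\chi(B)=\lambda+1-|B|$. The first two Poisson moments give
$$\int\chi(B)|B|\,d\nu=0,\qquad\int\chi^2d\nu=m(\lambda+1).$$
Under $\mathbf P_\lambda$, the law of $B$ given $|B|=b$ does not depend on $\lambda$. Differentiating the weights $e^{-\lambda}\lambda^b/b!$ therefore gives
$$\lambda G'(\lambda)=\int h\sum_{r=1}^k(|B_r|-\lambda)\,d\mathbf P_\lambda^{\otimes k}.$$
It follows that
$$\int g\chi\,d\nu=\int g_0\chi\,d\nu=\int h\sum_{r=1}^k\chi(B_r)\,d\nu^{\otimes k}=m^k\big(kG(\lambda)-\lambda G'(\lambda)\big).$$
By Cauchy–Schwarz and (11),
$$\sigma^2\ge \frac{m^{2k-1}\big(kG(\lambda)-\lambda G'(\lambda)\big)^2}{\lambda+1}=\tilde\Theta(n^{2k-1}).\qquad∎$$

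### 3.4. Conditioning on $N=n$

**Lemma 5.** *For each fixed real $t$,*
$$\mathbb E\big[e^{tS/\sigma}\,\mathbf 1_{N=n}\big]=(1+o(1))\,\frac{e^{t^2/2}}{s\sqrt{2\pi}}.$$

*Proof.* Put $f=tg/\sigma$. By (10) and Lemma 4, $|f(B)|\le\delta|B|$ with $\delta=\tilde O(n^{-1/2})$. In particular $\delta\le1/\lambda$ for large $n$. Fourier inversion and (5) give
$$\mathbb E\big[e^{tS/\sigma}\mathbf 1_{N=n}\big]=\frac1{2\pi}\int_{-\pi}^{\pi}\mathbb E\,e^{tS/\sigma+i\theta(N-n)}\,d\theta=\frac1{2\pi}\int_{-\pi}^\pi e^{\psi(\theta)}d\theta,$$
where
$$\psi(\theta)=\int\big(e^{f+i\theta|B|}-1-f-i\theta|B|\big)\,d\nu.$$

First let $|\theta|\le n^{-2/5}$. The orthogonality in (10) gives $\int(f+i\theta|B|)^2d\nu=t^2-s^2\theta^2$. Using $|e^z-1-z-z^2/2|\le|z|^3e^{|\operatorname{Re}z|}$ and (6), we obtain, uniformly,
$$\psi(\theta)=\frac{t^2-s^2\theta^2}{2}+\tilde O\big(n(\delta+|\theta|)^3\big)=\frac{t^2-s^2\theta^2}{2}+o(1).$$
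Since $sn^{-2/5}\to\infty$, this range contributes $(1+o(1))\,e^{t^2/2}/(s\sqrt{2\pi})$.

For the remaining range, put $x=\lambda e^{-\delta}\ge\lambda-1\ge1$. For all $|\theta|\le\pi$,
$$\begin{aligned}
\psi(0)-\operatorname{Re}\psi(\theta)&=\int e^f\big(1-\cos(\theta|B|)\big)\,d\nu\ \ge\ \sum_b\frac{x^b}{b!}(1-\cos b\theta)\\
&\ge e^x-e^{x\cos\theta}\ \ge\ e^x\big(1-e^{\cos\theta-1}\big)\ \ge\ c\,m\theta^2,
\end{aligned}$$
with an absolute constant $c>0$. As $\psi(0)=O(1)$, the range $n^{-2/5}<|\theta|\le\pi$ contributes $O(e^{-cn^{1/5}/\lambda})=o(1/s)$. ∎

### 3.5. Conclusion

Taking $t=0$ in Lemma 5 gives $\mathbb P(N=n)\sim1/(s\sqrt{2\pi})=\tilde\Theta(n^{-1/2})$. Dividing,
$$\mathbb E\big[e^{tS/\sigma}\mid N=n\big]\to e^{t^2/2}\qquad\text{for every real }t.$$
Convergence of moment generating functions implies convergence in distribution and of all moments. So, given $N=n$, the variable $S/\sigma$ converges to $\mathcal N(0,1)$ in both senses.

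For the remainder, the trivial bound on a conditional expectation is enough. By Lemmas 3 and 4,
$$\mathbb E[R^2\mid N=n]\le\frac{\mathbb ER^2}{\mathbb P(N=n)}=\tilde O(n^{2k-3/2})=o(\sigma^2).$$

Given $N=n$, the variable $X=\mu+S+R$ has the law of $X_n$. Hence $(X_n-\mu)/\sigma$ converges in distribution to $\mathcal N(0,1)$, and its first two moments converge to $0$ and $1$. Thus
$$\mathbb EX_n=\mu+o(\sigma),\qquad\operatorname{Var}X_n\sim\sigma^2,$$
and $X_n$ is asymptotically normal. Lemma 4, with $k=\ell-a$, gives the stated orders of the mean and the variance. ∎

**Example.** For crossings, $\mathcal A=\{(1,3),(2,4)\}$, we have $k=2$ and $(\alpha_r)=(0,1,2,1,0)$. So $p(\lambda)=\lambda/2-5/4$ and $\mu=(2\lambda-5)n^2/(4\lambda^2)+\tilde O(n)$, in agreement with the mean given in [3].
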